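\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\epsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Solutions of the planar plasma equation bounded from above]{Solutions of the planar plasma equation\\ which are bounded from above}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider entire solutions of $-\Delta u=u_+^p$ in the plane which are bounded from above.
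For every $p>1$, a nonconstant solution in this class is either radial, or has its plasma region in a strip and is symmetric and monotone about the axis of the strip.
A global branch of periodic solutions joins the one-dimensional solution to the radial one and attains every period above the bifurcation period.
For all sufficiently large $p$ we obtain the complete classification: up to rigid motions and scaling, the nonconstant solutions are the radial one, the one-dimensional one, and exactly one periodic solution for each period above the bifurcation period.
\end{abstract}

\maketitle

\section{Introduction}

Let $p>1$. We study classical solutions of the planar plasma equation
\begin{equation}\label{eq:plasma}
 -\Delta u=u_+^p\quad\text{in }\R^2 .
\end{equation}
The set $\{u>0\}$ is the plasma region and $\int u_+^p$ is the $p$-mass.
The equation is invariant under rigid motions and under the scalings $u\mapsto\mu^{2/(p-1)}u(\mu\,\cdot)$, and we call two solutions \emph{equivalent} if they are related by these transformations.

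A solution of finite $p$-mass is a nonpositive constant or is radial about a point, and all the nonconstant ones are equivalent \cite[Proposition~2.2]{BJWW1}.
The description of the solutions of infinite $p$-mass is posed as an open problem in \cite[Section~1.1]{BJWW1}.
The simplest of them is the even solution $W=W(x)$, which we normalize by $W'(\pm\infty)=\mp1$.
Let $-\omega_0^2$ be the lowest eigenvalue of $-\partial_x^2-pW_+^{p-1}$ on the line, let $\psi_0>0$ be its eigenfunction, and put $T_0=2\pi/\omega_0$.
Bartolucci, Jevnikar, Wei and Wu \cite[Theorem~3]{BJWW2} proved that a local branch of solutions periodic in $y$ bifurcates from $W$ at the period $T_0$.
All these solutions are bounded from above.
We ask how far the branch continues, and whether there are any other solutions bounded from above.

The model for these questions is the Liouville equation $-\Delta U=e^{2U}$, which is the limit of \eqref{eq:plasma} as $p\to\infty$ after a renormalization.
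Eremenko, Gui, Li and Xu \cite{EGLX} showed by complex analysis that, up to its symmetries, a solution bounded from above is radial or is one of Stuart's solutions \cite{Stuart},
\begin{equation}\label{eq:stuart}
 -\log(\cosh s\cosh x-\sinh s\cos y),\qquad s\ge0 .
\end{equation}
Their proof uses the representation of solutions by meromorphic functions, which has no counterpart for \eqref{eq:plasma}.

We call $u$ a \emph{strip solution of slope $a>0$} if it solves \eqref{eq:plasma} and
\[
 u+a|x|\in L^\infty(\R^2),\qquad u(-x,y)=u(x,y),\qquad u_x<0\ \text{ for }x>0 .
\]
Its plasma region lies in a vertical strip, and after a scaling its slope is one.

\begin{theorem}\label{thm:structure}
Let $p>1$ and let $u$ be a nonconstant solution of \eqref{eq:plasma} which is bounded from above.
Then either $u$ has finite $p$-mass and is radial about a point, or after a rigid motion $u$ is a strip solution.
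\end{theorem}

No growth condition from below is assumed.
In particular the plasma region cannot have three or more ends, and it cannot bend.

By a \emph{symmetric solution of period $T$} we mean a strip solution of slope one which is even and $T$-periodic in $y$ and satisfies $u_y<0$ for $0<y<T/2$.
Our second result makes the bifurcation in \cite{BJWW2} global.

\begin{theorem}\label{thm:global}
For every $p>1$ there is a set $\mathcal B$ of pairs $(T,u)$, where $u$ is a symmetric solution of period $T$, such that $\mathcal B\cup\{(T_0,W)\}$ is connected in $\R\times C^2_{\rm loc}(\R^2)$ and $T$ is unbounded on $\mathcal B$.
In particular there is a symmetric solution of period $T$ for every $T>T_0$.
If $u_n$ are symmetric solutions of periods $T_n\to\infty$, then their rescalings with maximum one converge in $C^2_{\rm loc}(\R^2)$ to the radial solution with maximum one at the origin.
\end{theorem}

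For large exponents we show that this branch is a curve and that there are no further solutions.

\begin{theorem}\label{thm:main}
There is $p_0>1$ such that the following holds for every $p\ge p_0$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item For each $T>T_0$ there is exactly one symmetric solution $u_T$ of period $T$, and it is a $C^1$ function of $T$. For $T\le T_0$ there is none.
\item Every nonconstant solution of \eqref{eq:plasma} which is bounded from above is equivalent to exactly one of the following: the radial solution, the solution $W$, or a solution $u_T$ with $T>T_0$.
\end{enumerate}
\end{theorem}

In (ii) no periodicity, symmetry or asymptotic condition is imposed.

\begin{rmk}
We expect Theorem~\ref{thm:main} to hold for every $p>1$, but we do not prove this, and our $p_0$ is not explicit.
The main missing point is that the period increases along the branch.
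This is a borderline property, because all the solutions \eqref{eq:stuart} have the same slope and the same period.
For large $p$ we obtain it from the first correction to the Liouville equation, uniformly along the whole branch.
\end{rmk}

Periodic solutions bifurcating from a profile of lower dimension go back to Dancer \cite{Dancer}.
For $-\Delta u+u=u^p$ their global continuum was studied by Allain and Beaulieu \cite{AB}, and the symmetry of positive solutions decaying in one direction by Gui, Malchiodi and Xu \cite{GMX}.
The proof of Theorem~\ref{thm:global} follows the same scheme of global bifurcation with preserved monotonicity.
The work closest to Theorem~\ref{thm:main} is that of Wei and Yang \cite{WY}, who classified the positive solutions of the cubic equation $-\Delta u+u=u^3$ in the plane which decay uniformly in one direction.
From them we take the plan of showing that the periodic solutions and their translates realize each first jet once, and the auxiliary function \eqref{eq:Theta} to which the maximum principle is applied.
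Comparison with a family parametrized by first jets is due to G\'alvez and Mira \cite{GM,Mira}, and was recently used for the Lane--Emden problem in \cite{CLPZZ,BCDT}.
In our problem the strip is not given in advance, the solutions do not decay, and the auxiliary function behaves at infinity like a harmonic conjugate which a priori may be unbounded.
Our proof that the period is monotone is also different from that in \cite{WY}. It uses a reduction on the sphere of the type introduced by Chang and Yang \cite{CY}.

Theorem~\ref{thm:structure} is proved in Section~\ref{sec:structure} and Theorem~\ref{thm:global} in Section~\ref{sec:global}.
In Section~\ref{sec:large} we construct the curve of periodic solutions for large $p$, study its first jets, and prove Theorem~\ref{thm:main}.
Throughout, $z=x+iy$, $e_1=(1,0)$, $f(t)=t_+^p$ and $F(t)=t_+^{p+1}/(p+1)$.
Solutions are of class $C^3$ by Schauder theory, and we use the standard elliptic estimates of \cite{GT} without further reference.

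\section{Solutions bounded from above}\label{sec:structure}

\subsection{The gradient and the Hopf differential}

\begin{lemma}\label{lem:grad}
There is an absolute constant $C_0$ such that every solution $u\le1$ of \eqref{eq:plasma} satisfies $|\nabla u|\le C_0$.
\end{lemma}
\begin{proof}
The function $w=1-u$ is nonnegative and $0\le\Delta w\le1$.
If $u(z_1)\ge0$, Harnack's inequality bounds $w$ on $B_1(z_1)$, and hence $|\nabla u(z_1)|\le C$.
Suppose that $u$ is nonconstant and $u(z_0)<0$.
By Liouville's theorem there is a largest disk $B_d(z_0)$ on which $u<0$, and $u$ vanishes at a point $z_1$ of its boundary.
On this disk $-u$ is positive and harmonic, so Harnack's inequality gives
\[
 |\nabla u(z_1)|\ge\frac{|u(z_0)|}{2d},\qquad |\nabla u(z_0)|\le\frac{2|u(z_0)|}{d}\le4|\nabla u(z_1)| . \qedhere
\]
\end{proof}

A nonconstant solution bounded from above has a positive supremum.
Until the end of the proof of Theorem~\ref{thm:structure} we assume, after scaling, that $\sup u=1$.
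Then $0\le F(u)\le f(u)$, and the divergence theorem gives
\[
 m_z(r):=\int_{B_r(z)}f(u)\le2\pi C_0r .
\]
Integration by parts in the radial variable yields
\begin{equation}\label{eq:tail}
 \int_{|\zeta-z|>r}\frac{F(u(\zeta))}{|z-\zeta|^2}\dd A(\zeta)\le2\int_r^\infty\frac{m_z(t)}{t^3}\dd t\le\frac Cr .
\end{equation}

\begin{lemma}\label{lem:hopf}
After a rotation there is $a\ge0$ such that $h=(u_x-iu_y)^2$ satisfies
\begin{equation}\label{eq:hopf}
 h(z)=a^2+\frac2\pi\,\mathrm{p.v.}\!\int\frac{F(u(\zeta))}{(z-\zeta)^2}\dd A(\zeta).
\end{equation}
For all $z_0$ and all $R>0$,
\begin{equation}\label{eq:kolm}
 \Bigl(\fint_{B_R(z_0)}|h-a^2|^{1/2}\Bigr)^2\le C\int_R^\infty\frac{m_{z_0}(t)}{t^3}\dd t\le\frac CR .
\end{equation}
\end{lemma}
\begin{proof}
The equation gives $\partial_{\bar z}h=-2\partial_zF(u)$.
The singular integral in \eqref{eq:hopf} is bounded, by \eqref{eq:tail} and because $F(u)$ is Lipschitz.
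It equals $-\pi$ times the Beurling transform $\mathsf B$ of $F(u)$, and $\partial_{\bar z}\mathsf B=\partial_z$ \cite[Chapter~4]{AIM}.
Thus $h+2\mathsf B F(u)$ is a bounded entire function, hence a constant.
A rotation makes this constant nonnegative.

To prove \eqref{eq:kolm}, split the integral in \eqref{eq:hopf} at $|\zeta-z_0|=2R$.
On $B_R(z_0)$ the outer part is estimated by \eqref{eq:tail}.
Since $\mathsf B$ is of weak type $(1,1)$, Kolmogorov's inequality bounds the contribution of the inner part to the left side of \eqref{eq:kolm} by $Cm_{z_0}(2R)R^{-2}$, which is at most $C\int_{2R}^\infty m_{z_0}(t)t^{-3}\dd t$.
\end{proof}

\begin{lemma}\label{lem:zero}
If $a=0$, then $u$ has finite $p$-mass.
\end{lemma}
\begin{proof}
Write $m=m_0$.
Since $|h|^{1/2}=|\nabla u|$, testing the equation with a cutoff and using \eqref{eq:kolm} gives
\[
 m(R/2)\le\frac CR\int_{B_R}|\nabla u|\le CR\Bigl(\int_R^\infty\frac{m(t)}{t^3}\dd t\Bigr)^{1/2}.
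\]
Hence if $m(r)\le Kr^\alpha$ for all $r\ge1$, with $0<\alpha\le1$, then $m(r)\le C_1K^{1/2}r^{\alpha/2}$ for all $r\ge1$, where $C_1$ does not depend on $\alpha$ or $K$.
Starting from $\alpha=1$ and iterating, we obtain $m(r)\le C_1^2$.
\end{proof}

\subsection{The plasma region and the symmetry}

\begin{lemma}\label{lem:strip}
If $a>0$, then $u+a|x|$ is bounded.
As $x\to+\infty$, uniformly in $y$, we have $\nabla u(\pm x,y)\to\mp ae_1$, and $u(-x,y)-u(x,y)$ converges to a constant.
\end{lemma}
\begin{proof}
Let $\Pi=\{u\ge0\}$.

\emph{Step 1: blow-down.}
Take $z_n\in\Pi$ and $R_n\to\infty$.
Along a subsequence $u_n=u(z_n+R_n\,\cdot)/R_n$ converges locally uniformly to a superharmonic function $u_\infty\le0$ with $u_\infty(0)=0$.
The measures $\Delta u_n$ are locally bounded, so the uniform convergence implies that the gradients converge in $L^2_{\rm loc}$.
By \eqref{eq:kolm}, $\nabla u_\infty=\pm ae_1$ almost everywhere.
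Thus $u_\infty$ is a concave function of $x$, and necessarily $u_\infty=-a|x|$.

This has two consequences.
First, $|u(z_0+z)+a|x||\le a|z|/3$ whenever $z_0\in\Pi$ and $|z|$ exceeds a fixed constant. Hence
\[
 |x_1-x_0|\le\tfrac12|y_1-y_0|+C\qquad(z_0,z_1\in\Pi).
\]
Second, every horizontal strip of sufficiently large width meets $\Pi$.
Otherwise we could choose $z_n\in\Pi$ on the boundaries of open horizontal strips of widths $R_n\to\infty$ which are disjoint from $\Pi$, and $-a|x|$ would be harmonic in a horizontal strip.

Define $\gamma(y)=\sup\{x_1-\frac12|y-y_1|:z_1\in\Pi\}$.
This function is Lipschitz, and its graph $\{x=\gamma(y)\}$ is at finite Hausdorff distance from $\Pi$.
In particular $u$ is bounded on each set $\{d\le L\}$, where $d=|x-\gamma(y)|$.

\emph{Step 2: a logarithmic bound.}
Let $\Omega_\pm=\{\pm(x-\gamma(y))>L\}$ with $L$ large.
In $\Omega_\pm$ the distance to $\Pi$ is comparable to $d$, so $|h-a^2|\le C/d$ by \eqref{eq:tail} and \eqref{eq:hopf}.
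On each of these connected sets $u_x-iu_y$ therefore stays close to $a$ or to $-a$, and the sign is determined by $u\le1$. Expanding the square root,
\begin{equation}\label{eq:sqrt}
 u_x-iu_y=\mp\Bigl(a+\frac{h-a^2}{2a}\Bigr)+O(d^{-2})\quad\text{in }\Omega_\pm .
\end{equation}
Join the points of $\partial\Omega_+$ at heights $y_0$ and $y_1$ by two horizontal segments of length $r=|y_1-y_0|$ and an arc of a translate of the graph.
Integrating $|\nabla(u+ax)|\le C/d$ along this path, and using that $u$ is bounded on $\partial\Omega_+$, we find
\begin{equation}\label{eq:log}
 |\gamma(y_1)-\gamma(y_0)|\le C\log(2+|y_1-y_0|).
\end{equation}

\emph{Step 3: the strip.}
With $\zeta=\xi+i\eta$, put
\[
 K(z)=\int F(u(\zeta))\frac{x-\xi}{|z-\zeta|^2}\dd A(\zeta).
\]
By \eqref{eq:log} the integral converges absolutely, and $K$ is bounded on $\{d\le L\}$.
Outside $\Pi$ we have $K_x-iK_y=-\frac\pi2(h-a^2)$.
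By \eqref{eq:sqrt}, the gradient of $u\pm ax\mp K/(\pi a)$ is $O(d^{-2})$ in $\Omega_\pm$.
This function has a limit along each horizontal ray, and the limit does not depend on the ray.
Hence there are constants $c_\pm$ with
\begin{equation}\label{eq:asym}
 u=\mp ax+c_\pm\pm\frac{K}{\pi a}+O(1/d)\quad\text{in }\Omega_\pm .
\end{equation}
Since $u$ and $K$ are bounded on $\partial\Omega_+$, so is $x$. Thus $\gamma$ is bounded and $\Pi$ lies in a vertical strip.
It follows from the definition of $K$ that $K$ is bounded in the plane and that $K(x,y)+K(-x,y)=O(1/|x|)$.
The lemma now follows from \eqref{eq:sqrt} and \eqref{eq:asym}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
If $a=0$, then $u$ is radial by Lemma~\ref{lem:zero} and \cite[Proposition~2.2]{BJWW1}.
Let $a>0$.
After a translation in $x$ the constant in Lemma~\ref{lem:strip} is zero.
For $\mu\ge0$ consider $w_\mu(x,y)=u(2\mu-x,y)-u(x,y)$ on $\{x>\mu\}$.
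Then $w_\mu\to2a\mu$ as $x\to\infty$, uniformly in $y$ and locally uniformly in $\mu$.
Since $u+a|x|$ is bounded and $u_x<0$ for large $x$, we have $w_\mu\ge0$ for large $\mu$.
Let $\mu_*$ be the infimum of those $\mu>0$ such that $w_{\mu'}\ge0$ for all $\mu'\ge\mu$.

Suppose that $\mu_*>0$.
There are $\mu_n\uparrow\mu_*$ and points $z_n$ with $x_n>\mu_n$ and $w_{\mu_n}(z_n)<0$, and the $x_n$ are bounded.
Along a subsequence $x_n\to x_*$ and $u(x,y+y_n)$ converges in $C^1_{\rm loc}$ to a solution.
For this solution the function $w_{\mu_*}$ is nonnegative and tends to $2a\mu_*>0$ as $x\to\infty$.
It vanishes at $(x_*,0)$ if $x_*>\mu_*$, and it has $\partial_xw_{\mu_*}(\mu_*,0)\le0$ if $x_*=\mu_*$.
This contradicts the strong maximum principle or Hopf's lemma.

Thus $\mu_*=0$ and $w_0\ge0$.
The same argument from the left gives $w_0\le0$, so $u$ is even in $x$.
Hopf's lemma for $w_\mu$ gives $u_x(\mu,y)<0$ for every $\mu>0$.
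\end{proof}

The next lemma will exclude strip solutions as limits of solutions of large period.
It also shows that every strip solution has infinite Morse index.

\begin{lemma}\label{lem:unstable}
For every strip solution $u$ there is $r>0$ such that $u$ is unstable in $B_r(iy)$ for all $y\in\R$.
\end{lemma}
\begin{proof}
Otherwise vertical translates of $u$ converge to a solution $\tilde u$ which is stable in the plane and has $\tilde u+a|x|$ bounded.
Testing stability with logarithmic cutoffs, as in \cite[Lemma~3.1]{BJWW2}, gives $f'(\tilde u)\equiv0$.
Then $\tilde u$ is harmonic and nonpositive, hence constant, which is impossible.
\end{proof}

\section{Semi-periodic solutions}\label{sec:global}

\subsection{The equation on the cylinder}
If $u$ is a strip solution of slope one and period $T=2\pi\ell$, then $v(z)=u(\ell z)/\ell$ satisfies
\begin{equation}\label{eq:cyl}
 -\Delta v=\lambda f(v)\ \text{ on }\R\times(\R/2\pi\mathbb Z),\qquad v+|x|\in L^\infty,\qquad\lambda=\ell^{p+1}.
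\end{equation}
Conversely, by Theorem~\ref{thm:structure}, each solution of \eqref{eq:cyl} which is even in $x$ arises in this way.

Let $U_0=-\log\cosh x$.
With the metric $e^{2U_0}|\dd z|^2$ and two poles added at $x=\pm\infty$, the cylinder is the unit sphere $\sph$.
Writing $v=U_0+\varphi$, problem \eqref{eq:cyl} becomes
\begin{equation}\label{eq:sphere}
 -\Delta_\sph\varphi+1=\lambda e^{-2U_0}f(U_0+\varphi).
\end{equation}
The right side vanishes near the poles, so a bounded solution is regular there.
Integrating \eqref{eq:sphere} gives $\lambda\int f(v)\dd x\dd y=4\pi$.

Let $\mathscr X$ be the space of continuous functions on $\sph$ which are even in $x$ and in $y$.
In $\mathscr X$, equation \eqref{eq:sphere} is the fixed point problem
\[
 \varphi=\mathcal T(\lambda,\varphi):=(1-\Delta_\sph)^{-1}\bigl(\varphi-1+\lambda e^{-2U_0}f(U_0+\varphi)\bigr),
\]
where $\mathcal T$ is compact and of class $C^1$.
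We identify $(\lambda,v)$ with $(\lambda,\varphi)\in(0,\infty)\times\mathscr X$.
The solutions independent of $y$ are $v^\lambda=W(\ell x)/\ell$, and we call them trivial.
Put $\lambda_0=\omega_0^{-(p+1)}$ and $O=(\lambda_0,v^{\lambda_0})$.

\begin{lemma}\label{lem:kernel}
The equation $-\Delta\phi=\lambda f'(v^\lambda)\phi$ has a nonzero bounded solution on the cylinder which is even in $x$ if and only if $j=\ell\omega_0$ is an integer.
These solutions are then the combinations of $\psi_0(\ell x)\cos jy$ and $\psi_0(\ell x)\sin jy$.
The Leray--Schauder index of $v^\lambda$ in $\mathscr X$ changes sign at $\lambda_0$.
\end{lemma}
\begin{proof}
We have $\lambda f'(v^\lambda)=\ell^2f'(W(\ell x))$.
Expand $\phi$ in a Fourier series in $y$.
The zero mode vanishes, because the even solutions of $-\phi''=f'(W)\phi$ are the multiples of the unbounded function $xW'+2W/(p-1)$.
The mode $j\ge1$ is an eigenfunction of $-\partial_x^2-f'(W)$ with eigenvalue $-(j/\ell)^2$.
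Since $W'$ has only one zero, $-\omega_0^2$ is the only negative eigenvalue by Sturm's theorem.
Finally, the index is $(-1)^k$, where $k$ is the Morse index of $\int(|\nabla\phi|^2-\lambda f'(v^\lambda)\phi^2)$ on even functions in $H^1(\sph)$.
The contribution of the zero mode to $k$ does not depend on $\ell$, and the other modes contribute the number of integers $j$ with $1\le j<\ell\omega_0$.
\end{proof}

Let $\mathcal S^\pm$ be the set of solutions in $(0,\infty)\times\mathscr X$ with $\mp v_y>0$ for $0<y<\pi$.
Thus $\mathcal S^+$ corresponds to the symmetric solutions, and the translation $y\mapsto y+\pi$ exchanges $\mathcal S^+$ and $\mathcal S^-$.

\begin{lemma}\label{lem:nodal}
The sets $\mathcal S^\pm$ are open in the set of solutions, and $\mathcal S^\pm\cup\{O\}$ are closed.
Every nontrivial solution near $O$ belongs to $\mathcal S^+\cup\mathcal S^-$.
\end{lemma}
\begin{proof}
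The set $\{0<y<\pi\}$ is a hemisphere.
The function $v_y$ vanishes on its boundary, solves a linear equation on $\sph$ with bounded potential, and depends continuously on the solution in $C^1(\sph)$.
Hopf's lemma gives the openness.
By the strong maximum principle, a limit of elements of $\mathcal S^\pm$ is in $\mathcal S^\pm$ or is trivial.
If nontrivial solutions $v_n$ converge to $v^\lambda$, then along a subsequence $\partial_yv_n/\|\partial_yv_n\|_\infty$ converges in $C^1(\sph)$ to a nonzero multiple of $\psi_0(\ell x)\sin jy$, by Lemma~\ref{lem:kernel}.
If $v_n\in\mathcal S^\pm$, this forces $j=1$, that is, $\lambda=\lambda_0$.
If $j=1$, the limit has nonzero normal derivative on the boundary of the hemisphere, so $v_n\in\mathcal S^+\cup\mathcal S^-$ for large $n$.
\end{proof}

\subsection{The global branch}

\begin{lemma}\label{lem:bounds}
For $(\lambda,v)\in\mathcal S^+$ put $M=\max v$ and $r=(\lambda M^{p-1})^{-1/2}$.
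Then $\lambda\ge1/C$ and $r^{p+1}\le C/\lambda$, with $C=C(p)$.
For each $\Lambda$, the set $\mathcal S^+\cap\{\lambda\le\Lambda\}$ is relatively compact in $(0,\infty)\times\mathscr X$.
\end{lemma}
\begin{proof}
The function $v_y$ decays exponentially and has zero mean in $y$.
By Wirtinger's inequality,
\[
 \int v_y^2\le\int|\nabla v_y|^2=\lambda\int f'(v)v_y^2\le pr^{-2}\int v_y^2 ,
\]
so $r\le\sqrt p$.
By Lemma~\ref{lem:grad} and scaling, $|\nabla v|\le C_0M/r$.
Thus $v\ge M/2$ on an embedded disk of radius $cr$, and $4\pi=\lambda\int f(v)\ge c'\lambda M^pr^2=c'M$.
Hence $M\le C$ and $\lambda=r^{-2}M^{1-p}\ge1/C$.
Since $|\nabla v|\to1$ as $|x|\to\infty$, we also have $M\ge r/C_0$, which gives $\lambda\le Cr^{-1-p}$.

Now let $\lambda_n\le\Lambda$.
The numbers $M_n=v_n(0)$ lie between two positive constants and the gradients are bounded, so a subsequence of $v_n$ converges locally uniformly to a solution $v$ with $v(0)>0$.
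The mean of $v$ over $y$ is even, concave and nonconstant, so it tends to $-\infty$.
Hence $v(L,\cdot)<0$ for some $L$.
By monotonicity in $x$, we have $v_n<0$ on $\{|x|\ge L\}$ for large $n$.
There $v_n+|x|$ is bounded and harmonic, so it is controlled by its values on $\{|x|=L\}$.
Thus $\varphi_n$ is bounded in $\mathscr X$, and the compactness of $\mathcal T$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Let $\mathcal K$ be the component of $O$ in the closure of the set of nontrivial solutions.
Since the index changes at $\lambda_0$, Rabinowitz's theorem (\cite{Rab}, \cite[Theorem~II.3.3]{Kie}) shows that $\mathcal K$ is not compact in $(0,\infty)\times\mathscr X$ or contains a second trivial solution.
By Lemmas~\ref{lem:kernel} and~\ref{lem:nodal}, the set $\mathcal K\cap(\mathcal S^+\cup\mathcal S^-\cup\{O\})$ is open and closed in $\mathcal K$, so it is all of $\mathcal K$.
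Hence $\mathcal K$ is not compact.
The two closed sets $\mathcal K\cap(\mathcal S^\pm\cup\{O\})$ meet only at $O$ and have connected union, so each is connected.
They are translates of each other, so neither is compact.
By Lemma~\ref{lem:bounds}, $\lambda$ is unbounded on $\mathcal K\cap\mathcal S^+$.
This set gives $\mathcal B$.

If $T_n\to\infty$, then $r_n\to0$ by Lemma~\ref{lem:bounds}.
The rescaled solutions $v_n(r_nz)/M_n$ of \eqref{eq:plasma} have maximum one at the origin and periods $2\pi/r_n\to\infty$.
By Lemma~\ref{lem:grad} a subsequence converges in $C^2_{\rm loc}$ to a solution $u$ with $u(0)=\sup u=1$.
Since $-\partial_xv_n$ and $-\partial_yv_n$ are positive solutions of the linearized equation on $\{x>0\}$ and $\{0<y<\pi\}$, the limit $u$ is stable in both half-planes $\{x>0\}$ and $\{y>0\}$.
Every line has a half-line which goes arbitrarily far into one of these half-planes.
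By Lemma~\ref{lem:unstable}, $u$ is not equivalent to a strip solution, so it is radial by Theorem~\ref{thm:structure}.
The limit is thus unique and the whole sequence converges.
\end{proof}

\section{Classification for large exponents}\label{sec:large}

In this section $\eps=2/p$ is small.

\subsection{Perturbation of Stuart's solutions}
For $\sigma\in\C$ let
\[
 U_\sigma=-\log\bigl(\sqrt{1+|\sigma|^2}\cosh x-\re(\sigma e^{iy})\bigr),\qquad\dd\mu_\sigma=e^{2U_\sigma}\dd x\dd y .
\]
Rotating $\sigma$ translates $U_\sigma$ in $y$.
For real $\sigma=\sinh s$ we recover \eqref{eq:stuart}. We then write $U=U_\sigma$ and $\tau=\log\cosh s$, and the map
\[
 n=(n_1,n_2,n_3)=e^{U}(\sinh x,\ \sin y,\ \cosh s\cos y-\sinh s\cosh x)
\]
is an isometry from the compactified cylinder with the metric $e^{2U}|\dd z|^2$ onto the unit sphere.
Direct computation gives
\begin{equation}\label{eq:ids}
 \partial_sU=n_3,\qquad\partial_sn_3=n_3^2-1,\qquad e^{2U}=(\cosh s+n_3\sinh s)^2-n_1^2 .
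\end{equation}
With $L_e(n)=\log(1+e\cdot n)$ and the unit vectors $e_\pm=(\pm1/\cosh s,0,\tanh s)$, the last identity reads
\begin{equation}\label{eq:Ulog}
 U=\tau+\tfrac12L_{e_+}+\tfrac12L_{e_-}.
\end{equation}
In particular $U-\tau$ is bounded in $L^q(\mu_\sigma)$ for each $q<\infty$, uniformly in $s$.
Averages below are taken with respect to $\mu_\sigma$.

\begin{lemma}\label{lem:moment}
For $s,b\in\R$,
\[
 \fint(U-b)^2n_3=(b_0(s)-b)\tanh s,\qquad b_0(s)=\frac{\tau}{1-e^{-2\tau}}+\log2-\frac32 .
\]
The function $b_0$ is smooth and even, $|b_0-\tau|<1$, and $b_0'(s)\ge\frac12\tanh s$ for $s\ge0$.
\end{lemma}
\begin{proof}
We have $\fint L_e=\log2-1$, so $\fint U=\tau+\log2-1$.
Differentiating in $s$ and using $\partial_s\dd\mu_\sigma=2n_3\dd\mu_\sigma$, we find $\fint Un_3=\frac12\tanh s$.
Next write $\fint L_eL_{e'}=B(t)$, with $t=e\cdot e'$.
Since $\Delta L_e=4\pi\delta_{-e}-1$ on the sphere, taking the Laplacian in $e$ gives
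\[
 \bigl((1-t^2)B'\bigr)'=\log\frac{1-t}2+1,\qquad\text{hence}\qquad(1+t)B'=-\log\frac{1-t}2 .
\]
By \eqref{eq:Ulog}, $\fint U^2=\tau^2+2\tau(\log2-1)+\frac12B(1-2/\cosh^2s)+\mathrm{const}$.
Differentiating in $s$,
\[
 2\fint Un_3+2\fint U^2n_3=2(\tau+\log2-1)\tanh s+\frac{2\tau}{\sinh s\cosh s}.
\]
Thus $\fint U^2n_3=b_0\tanh s$, and the formula follows since $\fint n_3=0$.
The remaining assertions follow from $\tau/(1-e^{-2\tau})=\frac12\tau+\frac12\tau\coth\tau$, where $\tau\coth\tau$ is increasing.
\end{proof}

\begin{prop}\label{prop:family}
For all sufficiently large $p$ there are an even function $b$ and functions $\varphi_\sigma$, $\sigma\in\C$, such that
\[
 v_\sigma=\frac p2+U_\sigma-b(s)+\varphi_\sigma,\qquad\lambda=\eps^pe^{2b(s)},\qquad|\sigma|=\sinh s,
\]
solve \eqref{eq:cyl} and have the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item The functions $v_\sigma(z)$ and $\lambda$ are of class $C^4$ in $(z,\sigma)$. Moreover $v_\sigma$ is even in $x$ and $v_{\sigma e^{i\theta}}(x,y)=v_\sigma(x,y+\theta)$.
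\item For $s\ge0$ we have $b'(s)\ge\frac14\tanh s$, and with an absolute constant $C$,
\[
 |b(s)-s|\le C,\qquad|\varphi_\sigma|\le C\eps,\qquad|\nabla\varphi_\sigma|\le C\eps e^{U_\sigma}.
\]
\item At $\sigma=0$ the solution is $O$, and its derivative along the real $\sigma$-axis is a positive multiple of $\psi_0(\ell x)\cos y$. For $\sigma>0$ it belongs to $\mathcal S^+$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: the reduced problem.}
Let $\Delta_\sigma=e^{-2U_\sigma}\Delta$ be the spherical Laplacian.
For a number $b$, the function $v=p/2+U_\sigma-b+\varphi$ solves \eqref{eq:cyl} with $\lambda=\eps^pe^{2b}$ if and only if
\begin{equation}\label{eq:phi}
 (-\Delta_\sigma-2)\varphi=G:=e^{2\varphi}-1-2\varphi-\eps e^{2\varphi}k_\eps(U_\sigma-b+\varphi),
\end{equation}
where $1-\eps k_\eps(t)=e^{-2t}(1+\eps t)_+^p$.
The functions $E_j=e^{-2t}(1+\eps t)_+^{p-j}$ satisfy $0\le E_j\le e^j$ and $E_j'=-2E_j+\eps(p-j)E_{j+1}$, and they tend to $1$ locally uniformly as $\eps\to0$.
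Also $k_\eps(0)=0$ and $k_\eps'=2tE_1$.
Hence the derivatives of $k_\eps$ of order at most $11$ are bounded by $C(1+t^2)$ and converge locally uniformly to those of $t^2$.

On functions even in $x$, the kernel $\mathcal N_\sigma$ of $-\Delta_\sigma-2$ is spanned by the two derivatives of $U_\sigma$ in $\sigma$. For real $\sigma$ it is spanned by $n_2$ and $n_3$.
On the orthogonal complement of $\mathcal N_\sigma$ the inverse operator maps $L^4$ into $W^{2,4}\subset C^1$.
Its norm does not depend on $\sigma$, since all the metrics are isometric.
Let $|b-\tau|<3$. Then $U_\sigma-b$ is uniformly bounded in every $L^q(\mu_\sigma)$.
By the contraction principle, in a fixed small ball of $L^\infty$ there is a unique $\varphi$, even in $x$, with
\begin{equation}\label{eq:proj}
 (-\Delta_\sigma-2)\varphi-G\in\mathcal N_\sigma,\qquad\varphi\perp\mathcal N_\sigma ,
\end{equation}
and its $C^1$ norm on the sphere is at most $C\eps$.
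By the implicit function theorem, $\varphi$ is a $C^{10}$ function of $(\sigma,b)$.
By uniqueness, it is equivariant under translations and reflections in $y$.
In particular $\varphi$ is independent of $y$ when $\sigma=0$.
For $\sigma=\sinh s$ real, $\varphi$ is even in $y$, the element of $\mathcal N_\sigma$ in \eqref{eq:proj} has the form $\nu(s,b)n_3$, and $\nu$ is odd in $s$.

\emph{Step 2: the equation $\nu=0$.}
For real $\sigma$ we can write \eqref{eq:proj} as
\[
 -\Delta\varphi=e^{2U}(2\varphi+G+\nu n_3),\qquad\int\varphi\,n_3\dd\mu_\sigma=0 .
\]
We differentiate these identities in $(s,b)$ at a fixed point $z$ of the cylinder.
By \eqref{eq:ids}, all $s$-derivatives of $U$ are polynomials in $n_3$, so they are uniformly bounded.
Inductively, each derivative $(\dot\varphi,\dot\nu)$ of $(\varphi,\nu)$ of order at most $10$ satisfies
\[
 \|(-\Delta_\sigma-2)\dot\varphi-\dot\nu n_3\|_{L^4(\mu_\sigma)}\le C\eps(1+\|\dot\varphi\|_\infty),\qquad\Bigl|\int\dot\varphi\,n_3\dd\mu_\sigma\Bigr|\le C\eps ,
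\]
and therefore $\|\dot\varphi\|_\infty+|\dot\nu|\le C\eps$.
Testing the equation with $n_3$ gives $\nu=-3\fint Gn_3$.
Together with the bounds on $k_\eps$ and Lemma~\ref{lem:moment}, this shows that
\[
 \frac{\nu(s,b)}{3\eps}-(b_0(s)-b)\tanh s\longrightarrow0\qquad\text{as }\eps\to0,
\]
with all derivatives of order at most $10$, uniformly on the unbounded set $\{|b-\tau|<3\}$.
Since this difference is odd in $s$, we may divide by $\tanh s$. Thus the even function $\nu/(3\eps\tanh s)$ converges to $b_0(s)-b$ in $C^9$, uniformly on $\{|b-\tau|<2\}$.
Its zeros form the graph of an even function $b(s)$, and $b-b_0\to0$ in $C^9(\R)$.
By evenness, $|b'-b_0'|\le o(1)\min\{|s|,1\}$, so $b'\ge\frac14\tanh s$ for $s\ge0$.
An even $C^8$ function of $s$ is a $C^4$ function of $s^2$ \cite{Whitney}, so $b$ is a $C^4$ function of $\sigma$.
With elliptic regularity, this proves (i) and (ii).

\emph{Step 3: monotonicity in $y$.}
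The solution $v_0$ is trivial.
Since $b'(0)=0$, the function $\partial_sv_\sigma|_{s=0}=\cos y/\cosh x+O(\eps)$ is a bounded even solution of the linearized equation.
By Lemma~\ref{lem:kernel} it is a positive multiple of $\psi_0(\ell x)\cos y$, and $\lambda=\lambda_0$ at $\sigma=0$.
By Lemma~\ref{lem:nodal}, $v_\sigma\in\mathcal S^+$ for small $\sigma>0$.
Since $\lambda>\lambda_0$ for all $\sigma>0$, the same lemma shows that the set of such $\sigma$ is open and closed in $(0,\infty)$.
\end{proof}

From now on $p$ is fixed and large, and constants may depend on $p$ unless they are called absolute.
We put
\[
 \ell=\lambda^{1/(p+1)},\qquad\omega=1/\ell,\qquad D_\sigma(z)=\ell\,v_\sigma(z/\ell).
\]
Then $D_0=W$, and for $\sigma>0$ the function $D_\sigma$ is a symmetric solution of period $T(\sigma)=2\pi\ell$.
By Proposition~\ref{prop:family}, $T$ increases from $T_0$ to $\infty$, and $T'(\sigma)>0$ for $\sigma>0$.

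\begin{lemma}\label{lem:larges}
Let $\sigma=\sinh s$ with $s\ge1$, and write $v=v_\sigma$.
With constants independent of $s$,
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item if $0\le x\le2$ and $v\le1$, then $|\nabla v+e_1|^2\ge c\,e^{U+s}\ge c'>0$;
\item if $x\ge2$, then $U=-s-x+O(1)$, $|\nabla v+e_1|\ge c\,e^{-x}$ and $|v_xv_y|\le Ce^{-x}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A computation gives $|\nabla U+e_1|=\kappa e^U$, where
\[
 \kappa^2=|e^{-x}\cosh s-e^{-iy}\sinh s|^2=2e^{-x-U}\cosh s-1 .
\]
By Proposition~\ref{prop:family}, $|\nabla v+e_1|\ge(\kappa-C\eps)e^U$ with $C$ absolute.
If $v\le1$, then $s-U\ge p/2-C$, again with $C$ absolute.
For $x\le2$ and $p$ large this gives $\kappa^2\ge\frac12e^{s-U-2}\ge1$, and (i) follows because $e^{-U}\le e^s\cosh x$.
For $x\ge2$ the functions $e^{-U}$ and $e^{s+x}$ are comparable, $\kappa\ge\sinh s-e^{-2}\cosh s\ge ce^s$, and $|U_y|\le e^U\sinh s$.
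This gives (ii).
\end{proof}

\subsection{The first jets of the family}
The family $\mathcal F=\{D_\sigma(\cdot+x_0):x_0\in\R,\ \sigma\in\C\}$ is invariant under all translations.

\begin{prop}\label{prop:jets}
The map $\mathcal E(x_0,\sigma)=(D_\sigma(x_0,0),\nabla D_\sigma(x_0,0))$ is a $C^2$ diffeomorphism from $\R\times\C$ onto $\R^3$.
\end{prop}
\begin{proof}
Write $\sigma=\sigma_1+i\sigma_2$ and $D=D_\sigma$.
The components of $N=(-\partial_xD,\partial_{\sigma_1}D,\partial_{\sigma_2}D)$ solve $-\Delta N=f'(D)N$.
Put $J=\det(N,N_x,N_y)$.
Rotating $\sigma$ translates the span of these components in $y$.
So $\mathcal E$ is a local diffeomorphism if $J>0$ in the plane for each real $\sigma\ge0$.
For such $\sigma$ we denote derivatives in $\sigma$ by primes.
We have $\sigma N_3=\ell D_y$ and $N_2(z+iT)=N_2(z)-T'D_y(z)$, while $N_1$ and $N_3$ are periodic.
Hence $J$ is $T$-periodic in $y$. It is also even in $x$.

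\emph{Step 1: large $x$.}
For large $x$ the function $D_\sigma+x$ is bounded, harmonic and periodic. Thus, for $\sigma\in\C$,
\begin{equation}\label{eq:far}
 D_\sigma=-x+c+\beta\re(\bar\sigma e^{-\omega z})+O(e^{-2\omega x}),
\end{equation}
where $c$ and $\beta$ depend only on $|\sigma|$.
The remainder is a Fourier series. For bounded $y$, and locally uniformly in $\sigma$, it can be differentiated in $z$, and once in $\sigma$ at the cost of a factor $x$.
By Proposition~\ref{prop:family}(iii), $\beta>0$, including at $\sigma=0$.
For $\sigma\ge0$ put $\alpha=\sigma\beta$.
Then $N_1=1+O(e^{-\omega x})$ and, up to errors $O(xe^{-2\omega x})$,
\begin{equation}\label{eq:farN}
 N_2-c'N_1=\re\bigl((\alpha'-c'\omega\alpha-\alpha\omega'z)e^{-\omega z}\bigr),\qquad N_3=\re(-i\beta e^{-\omega z}).
\end{equation}
For holomorphic $g_1,g_2$ we have $\det(\nabla\re g_1,\nabla\re g_2)=\im(g_{1,z}\overline{g_{2,z}})$. Therefore
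\begin{equation}\label{eq:farJ}
 J=\omega^2\beta e^{-2\omega x}\bigl(\chi-\alpha\omega'x+O(xe^{-\omega x})\bigr),\qquad\chi=\alpha'-c'\omega\alpha+\alpha\omega'/\omega .
\end{equation}
At $\sigma=0$ we have $\chi=\beta>0$.
For $\sigma>0$ we have $-\alpha\omega'>0$, because the period increases.
Hence for each $\sigma_*$ there is $L$ such that $J>0$ for $|x|\ge L$ and $0\le\sigma\le\sigma_*$.

\emph{Step 2: all $x$.}
At $\sigma=0$, up to positive factors, $N=(-W',\psi_0\cos\omega_0y,-\psi_0\sin\omega_0y)$ and $J=\psi_0(W'\psi_0'-W''\psi_0)$.
The expression in parentheses is even, tends to zero at infinity and has derivative $\omega_0^2W'\psi_0<0$ for $x>0$. So $J>0$.

Where $J>0$, the vectors $N,N_z,N_{\bar z}$ form a basis of $\C^3$, and we write
\begin{equation}\label{eq:structure}
 N_{zz}=A_0N+A_1N_z+A_2N_{\bar z},\qquad N_{z\bar z}=-\tfrac14f'(D)N .
\end{equation}
Then $A_1=\partial_z\log J$.
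Comparing the coefficients of $N_z$ in the two expressions for $N_{zz\bar z}$, we find $\partial_{\bar z}A_1+|A_2|^2=-\frac14f'(D)$. That is,
\[
 \Delta\log J=-f'(D)-4|A_2|^2\le0 .
\]
So if $J>0$ everywhere, then $J\ge\min_{|x|=L}J$ on $\{|x|\le L\}$.
By Step~1, the set of $\sigma\in[0,\sigma_*]$ for which $J>0$ everywhere is therefore closed.
It is open by Step~1 and periodicity, and it contains $0$.
Thus $J>0$ for all $\sigma\ge0$.

\emph{Step 3: properness.}
Suppose that $\mathcal E(x_n,\sigma_n)$ is bounded. By symmetry we may assume $x_n\ge0$.
If $|\sigma_n|\to\infty$, then $\ell\to\infty$, so $v\to0$ at the corresponding points of the cylinder, and $U-s$ is bounded there.
By Lemma~\ref{lem:larges}(ii) these points eventually lie in $\{x\le2\}$.
Then (i) gives $|\nabla D|=|\nabla v|\to\infty$, a contradiction.
So $\sigma_n$ is bounded. Then $D_{\sigma_n}+|x|$ is uniformly bounded, and $x_n$ is bounded too.
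A proper local diffeomorphism of $\R^3$ is a diffeomorphism.
\end{proof}

For $t\in\R$ and $\xi\in\R^2$ let
\[
 Q(t,\xi)=\bigl(-\xi_1\xi_2,\ \tfrac12(\xi_1^2-\xi_2^2-1)+F(t)\bigr).
\]
For every solution $u$ of \eqref{eq:plasma} the field $Q(u,\nabla u)$ is curl-free, so it is the gradient of a function $R[u]$.
If $u$ is even in $x$, so is $R[u]$.
For $D\in\mathcal F$ we normalize this function by $R[D]=\int_x^\infty D_xD_y\dd x'$.
By Proposition~\ref{prop:jets} and translation invariance, there are a symmetric matrix field $H\in C^1(\R^3)$ and a function $\rho\in C^2(\R^3)$ such that
\begin{equation}\label{eq:Hrho}
 \nabla^2D=H(D,\nabla D),\qquad R[D]=\rho(D,\nabla D)\qquad\text{for all }D\in\mathcal F .
\end{equation}
The function $\rho(t,\xi)$ is even in $\xi_1$. We write $\rho_\xi$ for its gradient in $\xi$.

\begin{lemma}\label{lem:rho}
The vector $\rho_\xi$ vanishes nowhere.
If $t_n\to-\infty$ and $|\xi_n+e_1|\le C/|t_n|$, then $\rho(t_n,\xi_n)\to0$.
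\end{lemma}
\begin{proof}
For the first assertion it suffices to show that $q=(\rho_{\xi_1}+i\rho_{\xi_2})(D,\nabla D)$ has no zeros when $D=D_\sigma$ and $\sigma\ge0$.
Let $\dot R$ be the vector of derivatives of $R[D]$ with respect to the three parameters which give $N$.
Differentiating \eqref{eq:Hrho} and the identity $\partial_{\bar z}R[D]=iD_{\bar z}^2+\frac i2F(D)-\frac i4$ in these parameters, we get
\[
 \dot R=\rho_tN+qN_z+\bar qN_{\bar z},\qquad\partial_{\bar z}\dot R=2iD_{\bar z}N_{\bar z}+\tfrac i2f(D)N .
\]
By \eqref{eq:structure}, the coefficient of $N_z$ in the second identity gives $q_{\bar z}+\bar A_2\bar q=0$.
By the similarity principle \cite[Chapter~III]{Vekua}, either $q\equiv0$ or the zeros of $q$ are isolated and have positive index.

We claim that $q\to-i/\omega$ as $|x|\to\infty$.
Since $q$ is periodic in $y$, the argument principle on the cylinder then shows that it has no zeros.
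By \eqref{eq:far}, $R[D]=-D_y/\omega+O(e^{-2\omega x})$, and this can be differentiated in the parameters as before.
Fix a point with $x$ large and $|y|\le T$.
For $j=2,3$ let $\tilde N_j$ be the function obtained from $N_j$ by subtracting a constant multiple of $N_1$ so that it vanishes at this point.
There the vector $w=\rho_\xi+(0,1/\omega)$ satisfies
\[
 w\cdot\nabla\tilde N_2=\omega'\omega^{-2}D_y+O(xe^{-2\omega x}),\qquad w\cdot\nabla\tilde N_3=O(xe^{-2\omega x}).
\]
By \eqref{eq:farN}, $|\nabla\tilde N_2|\le Cxe^{-\omega x}$ and $|\nabla\tilde N_3|\le Ce^{-\omega x}$, and the determinant of these two vectors is $J/N_1$.
Cramer's rule and \eqref{eq:farJ} give
\[
 |w|\le C\,\frac{|\omega'|+x^2e^{-\omega x}}{\chi-\alpha\omega'x}.
\]
This tends to zero as $x\to\infty$, both for $\sigma>0$ and for $\sigma=0$, where $\omega'=0$.
The limit at $-\infty$ is the same by symmetry, and the claim is proved.

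For the second assertion write $(t_n,\xi_n)=\mathcal E(x_n,\sigma_n)$. Then $x_n>0$ for large $n$.
Along a subsequence on which $\sigma_n$ is bounded we have $x_n\to\infty$, and so $\rho(t_n,\xi_n)\to0$.
Suppose that $|\sigma_n|\to\infty$.
At the corresponding points of the cylinder $v<0$ and $|\nabla v+e_1|\to0$, so $\hat x_n=x_n/\ell\ge2$ by Lemma~\ref{lem:larges}(i).
By (ii) of the same lemma, $v\to-\infty$ at these points, and
\[
 |\rho(t_n,\xi_n)|\le C\ell e^{-\hat x_n}\le C\ell\,|\xi_n+e_1|\le\frac{C\ell}{|t_n|}=\frac C{|v|}\longrightarrow0 . \qedhere
\]
\end{proof}

\subsection{Rigidity of strip solutions}
We need the following variant of Lindel\"of's theorem on asymptotic values.

\begin{lemma}\label{lem:lindelof}
Let $g$ be holomorphic in an open half-plane, with bounded real part.
If $\im g>t_1$ on a curve tending to infinity and $\im g<t_2$ on another such curve, then $t_1\le t_2$.
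\end{lemma}
\begin{proof}
Suppose that $t_1>t_2$, so that the curves are disjoint.
We may take them simple and polygonal.
After removing initial arcs, we can join their initial points by a segment which meets them nowhere else.
The three arcs bound a Jordan domain in the half-plane.
Let $\Phi$ map the half-strip $(0,\infty)\times(0,1)$ conformally onto this domain, with the horizontal sides going to the two curves, and put $\tilde g=g\circ\Phi$.
By Cauchy's theorem,
\[
 \int_0^r\im\bigl(\tilde g(t+i)-\tilde g(t)\bigr)\dd t=\int_0^1\re\bigl(\tilde g(r+it)-\tilde g(it)\bigr)\dd t .
\]
The left side has modulus at least $(t_1-t_2)r$ and the right side is bounded, a contradiction.
\end{proof}

\begin{prop}\label{prop:rigid}
Every strip solution $u$ of slope one belongs to $\mathcal F$.
\end{prop}
\begin{proof}
\emph{Step 1: a maximum principle.}
Following \cite{WY}, we consider
\begin{equation}\label{eq:Theta}
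 \Theta=R[u]-\rho(u,\nabla u),\qquad E=\nabla^2u-H(u,\nabla u).
\end{equation}
The function $\Theta$ is even in $x$, and the matrix $E$ is symmetric and trace-free.
Since $\mathcal E$ is onto, differentiating \eqref{eq:Hrho} gives the following identities on all of $\R^3$, with summation over repeated indices:
\[
 Q=\rho_t\xi+H\rho_\xi,\qquad-f'(t)\xi_i=\partial_tH_{ij}\,\xi_j+\partial_{\xi_k}H_{ij}\,H_{kj}.
\]
They imply
\[
 \nabla\Theta=-E\rho_\xi,\qquad\partial_jE_{ij}=-\partial_{\xi_k}H_{ij}\,E_{kj}.
\]
On each vertical strip $(u,\nabla u)$ stays in a compact set and $\nabla^2u$ is bounded.
Also $|E\rho_\xi|=|E||\rho_\xi|/\sqrt2$ and $\rho_\xi\ne0$.
Hence $|\Delta\Theta|\le C|E|\le C'|\nabla\Theta|$ on each vertical strip.
So $\Theta$ solves an equation $\Delta\Theta=\mathsf b\cdot\nabla\Theta$ with $\mathsf b$ bounded on vertical strips, to which the strong maximum principle and Harnack's inequality apply.

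Suppose that $\Theta$ is not constant.
Then for each $t<\sup\Theta$ there is a curve tending to infinity on which $\Theta>t$.
Indeed, let $\Omega_0$ be a component of $\{\Theta>t\}$.
The supremum of $\Theta$ over $\overline{\Omega_0}$ is not attained, so a higher superlevel set has a component $\Omega_1\subset\Omega_0\setminus\overline{B_1}$.
Continuing, we find nested domains $\Omega_j$ disjoint from $B_j$.
We choose a point in each of them and join the $j$-th point to the next one inside $\Omega_j$.
In the same way, for each $t>\inf\Theta$ there is such a curve on which $\Theta<t$.

\emph{Step 2: the behavior for large $x$.}
On a half-plane $\{x>L\}$ we have $u+x=\re g$, where $g$ is holomorphic with bounded real part.
Thus $|g'|\le C/x$ for $x\ge2L$. Since $u_x-iu_y=g'-1$,
\[
 \partial_yR[u]+i\partial_xR[u]=-g'+\tfrac12(g')^2 .
\]
Hence $\nabla(R[u]+\im g)=O(x^{-2})$, and after adding an imaginary constant to $g$ we have $R[u]+\im g=O(1/x)$.
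Moreover $u=-x+O(1)$ and $|\nabla u+e_1|\le C/x$, so Lemma~\ref{lem:rho} applies to $\rho(u,\nabla u)$. Therefore
\begin{equation}\label{eq:Thetafar}
 \Theta+\im g\to0\quad\text{as }x\to\infty,\text{ uniformly in }y .
\end{equation}

\emph{Step 3: $\Theta$ is constant.}
Suppose not.
For $X>L$ put $\pi_X(z)=\max\{|x|,X\}+iy$. This map sends curves tending to infinity to curves of the same kind in $\{x>L\}$.
By \eqref{eq:Thetafar} and the boundedness of $\nabla\Theta$ on vertical strips, $\Theta+\im g\circ\pi_X$ is bounded in the plane when $X$ is large.
If $\Theta$ were unbounded, Step~1 would give two curves on which its values are separated by an arbitrarily large amount. Their images under $\pi_X$ would contradict Lemma~\ref{lem:lindelof}.

So $\Theta$ is bounded. Put $\delta=(\sup\Theta-\inf\Theta)/5$ and choose $X$ with $|\Theta+\im g|<\delta$ on $\{x\ge X\}$.
By Harnack's inequality for $\sup\Theta-\Theta$ on the strip $\{|x|<X+1\}$, there is $\eta\in(0,\delta)$ such that
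\[
 \Theta(z)>\sup\Theta-\eta\quad\Longrightarrow\quad\Theta(\pi_Xz)>\sup\Theta-\delta .
\]
By Step~1 there is thus a curve tending to infinity on which $-\im g>\sup\Theta-2\delta$.
Likewise there is one on which $-\im g<\inf\Theta+2\delta$.
This again contradicts Lemma~\ref{lem:lindelof}.

Thus $\Theta$ is constant, so $E=0$ and $\nabla^2u=H(u,\nabla u)$.
By Proposition~\ref{prop:jets}, some $D\in\mathcal F$ has the same value and gradient as $u$ at the origin.
Along each ray from the origin, $(u,\nabla u)$ and $(D,\nabla D)$ solve the same system of ordinary differential equations with $C^1$ right side. Hence $u=D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $\sigma\mapsto T(\sigma)$ is a diffeomorphism from $(0,\infty)$ onto $(T_0,\infty)$, and we set $u_{T(\sigma)}=D_\sigma$.
By Proposition~\ref{prop:rigid}, every strip solution of slope one is $W$ or a vertical translate of some $u_T$.
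A symmetric solution of period $T$ has least period $T$ and attains its maximum at the origin. So $T>T_0$ and the solution is $u_T$, which proves (i).
By Theorem~\ref{thm:structure}, every nonconstant solution bounded from above is radial or is equivalent to a strip solution of slope one.
The solutions listed in (ii) are pairwise inequivalent, since the normalization of the slope fixes the scale and the least period is then an invariant.
\end{proof}

\end{document}
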